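# Zero-free sectors for log-concave polynomials: a block principle and the sharp constant for every angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must the quotients $c_j^2/(c_{j-1}c_{j+1})$ be to keep the zeros of a polynomial with positive coefficients out of the sector $|\arg z|<\theta$? Handelman answered this for $\theta\ge\pi/2$ and degree at least 6. We answer it for every $\theta\in(0,\pi)$ and every degree, and for entire functions. The answer follows from a sector version of Hutchinson's theorem that allows an arbitrary lower bound on each quotient. The same theorem determines the cone of roots of Steiner polynomials in every dimension.

## 1. Introduction

Fix $0<\theta<\pi$ and put $S_\theta=\{z\ne0:|\arg z|<\theta\}$. The *boundary rays* consist of the points $z\neq 0$ with $|\arg z|=\theta$.

A *positive series* is a formal series
$$f=\sum_{j=a}^b c_jz^j,\qquad 0\le a\le b\le\infty,\quad c_j>0 .$$
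Its *support* is the integer interval $[a,b]$, and its *span* is $b-a$. We set $c_j=0$ outside the support. A *block* of $f$ is a sum of finitely many consecutive terms. Zeros of an infinite series always mean zeros in its open disc of convergence. Put
$$q_j(f)=\frac{c_j^2}{c_{j-1}c_{j+1}}\qquad(a<j<b).$$

For $2\le N\le\infty$, let $B_N(\theta)$ be the infimum of those $\beta>0$ for which no positive series with support $[0,N]$ and all $q_j\ge\beta$ has a zero in $S_\theta$.

### Previously known results

* **Real zeros.** Hutchinson [3] proved that all blocks of $f$ have only real zeros if and only if all $q_j(f)\ge4$. See also Kurtz [5].

* **The half-plane.** Lipatov and Sokolov [6] gave sufficient conditions for Hurwitz stability in terms of adjacent coefficients. Katkova and Vishnyakova [4] found the best constants in each degree. In our notation, $B_N(\pi/2)$ is $1$ for $N=3$, is $\sqrt2$ for $N=4$, and is the real root $1.4655\ldots$ of $x^3-x^2-1$ for $N\ge5$.

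* **Obtuse angles.** Handelman's main theorem [1, Theorem 1.6] determines $B_N(\theta)$ for $\pi/2\le\theta<\pi$ and $N\ge6$, as a function with four pieces.

* **Acute angles.** Handelman left the exact value open for $\theta<\pi/2$. He conjectured that $B_N(\theta)$ is eventually constant in $N$. For small $\theta$ he bounded $\liminf_N B_N(\theta)-1$ between about $\theta^2/(4\pi^2)\approx0.025\,\theta^2$ and $(16\log 2)\theta^2/\pi^2\approx1.12\,\theta^2$. I know of no later determination of these constants.

### New results

For positive series $f=\sum c_jz^j$ and $g=\sum g_jz^j$, write $f\succeq g$ if the support of $f$ lies in that of $g$ and $q_j(f)\ge q_j(g)$ whenever $q_j(f)$ is defined. The inequalities say that $c_j/g_j$ is log-concave on the support of $f$.

**Theorem 1 (block principle).** *Let $g=\sum_{j=a}^b g_jz^j$ be a positive series. The following are equivalent.*

(a) *No $f\succeq g$ has a zero in $S_\theta$.*

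(b) *No block of $g$ of span less than $3\pi/\theta$ has a zero in $S_\theta$.*

(c) *For every $\phi\in\Phi_g:=(a\theta+\frac\pi2,\ b\theta-\frac\pi2)$ there is $r>0$ such that*
$$H_g(\phi,r):=\sum_{|j\theta-\phi|<3\pi/2}g_jr^j\cos(j\theta-\phi)\ \ge 0 .$$

*Suppose these conditions hold and $f\succeq g$ has a zero on a boundary ray. Then $f(z)=Cp(\rho z)$, where $C,\rho>0$ and $p$ is a block of $g$ of span less than $3\pi/\theta$.*

The series $g$ need not be log-concave, so the lower bounds $q_j(g)$ are arbitrary positive numbers. The constant $3\pi$ in (b) cannot be lowered (§4). Formally putting $\theta=\pi$ leaves only blocks of span at most 2, which is Hutchinson's condition.

Now take all the lower bounds equal. Define
$$T_n(\beta,\theta)=\sum_{j=0}^n\beta^{-(j-n/2)^2/2}\cos\big((j-\tfrac n2)\theta\big).$$
If $\pi<n\theta<3\pi$, then $T_n(\cdot,\theta)$ has exactly one positive root (§4), which we call $\beta_n(\theta)$. If $n\theta\le\pi$, put $\beta_n(\theta)=0$. Let
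$$M=\lceil 3\pi/\theta\rceil-1$$
be the largest integer with $M\theta<3\pi$.

**Theorem 2 (all angles and degrees).** *For every $0<\theta<\pi$,*
$$B_N(\theta)=\begin{cases}\beta_N(\theta),&2\le N<M,\\[2pt] B(\theta):=\max\{\beta_{M-1}(\theta),\beta_M(\theta)\},&M\le N\le\infty.\end{cases}$$
*If $f$ has support $[0,N]$ and all $q_j(f)\ge B_N(\theta)$, then $f$ has no zero in $S_\theta$. It has no zero on the boundary rays either, unless $N\le M$ and every $q_j(f)$ equals $B_N(\theta)$.*

In particular, Handelman's conjecture holds. One finds $\beta_2=4\cos^2\theta$ and $\beta_3=1-2\cos\theta$ on the relevant ranges, while $\beta_4$ and $\beta_5$ are his functions $\mathcal R$ and $\mathcal S$. Since $M\le5$ exactly when $\theta\ge\pi/2$, his main theorem is the case $M\le5$, $N\ge 6$.

As an example of a new value, $B(\pi/3)=y^{-2}\approx1.1821$, where $y$ is the positive root of $1+y-y^4-2y^9-y^{16}$.

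**Theorem 3 (small angles).** *Let $\kappa\approx0.1506$ be the unique real root of*
$$I(k)=\int_{-3\pi/2}^{3\pi/2}e^{-kx^2/2}\cos x\,dx,$$
*and let $\lambda=e^{-9\pi^2\kappa/8}/(12I'(\kappa))\approx0.0019$. Write $\|\cdot\|$ for the distance to the nearest integer. As $\theta\to0$,*
$$\log B(\theta)=\kappa\theta^2+\lambda\Big(1-3\Big\|\frac{3\pi}\theta\Big\|^2\Big)\theta^4+O(\theta^5).$$

Our last result uses unequal lower bounds. The polynomials $f\succeq(1+z)^d$ are those satisfying Newton's inequalities of order $d$; they are called *ultra-log-concave*.

Henk, Hernández Cifre and Saorín [2] showed that these are exactly the nonzero Steiner polynomials $\operatorname{vol}(K+zE)$ of pairs of compact convex sets in $\mathbb R^d$. Their roots in the upper half-plane form a convex cone. That paper gives the cone for $d\le4$ and shows that all Steiner polynomials are stable exactly when $d\le9$. Its numerical computations point to truncated binomials as the extremal polynomials. We prove that they are.

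**Theorem 4.** *For $d\ge3$, let $\theta_d$ be the least value of $|\arg z|$ over the nonzero zeros of the truncated binomials $\sum_{j=s}^t\binom djz^j$, $0\le s<t\le d$. Then $\theta_d$ is also the least value over the nonzero zeros of all $f\succeq(1+z)^d$. It is attained only by polynomials $Cp(\rho z)$ with $p$ a truncated binomial and $C,\rho>0$. Moreover,*
$$\theta_d=\frac{2}{\sqrt{\kappa d}}+O(d^{-3/2}).$$

Decimal values are for illustration and are not used in the proofs.

**Sources of ideas.** Bounding an alternating sum by its three central terms is the classical argument for real zeros [3, 5]. Splitting a rotated real part into a central part and two tails, and deforming the coefficients, are used in [1]. Comparing a concave function with a chord is a standard device for log-concave measures. I also recall that the control literature following [6] (A. F. Kleptsyn) deduces Hurwitz stability from stability of the blocks of span five. I have not checked that source, and I claim no novelty for that special case.

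## 2. Two lemmas

Let $f=\sum_{j=a}^bc_jz^j$ be a positive series. For $\phi\in\mathbb R$, $r>0$ and $k\in\mathbb Z$, put
$$L(\phi,r)=\sum_{|j\theta-\phi|<\pi/2}c_jr^j\cos(j\theta-\phi),\qquad L_k(\phi,r)=L(\phi+k\pi,r).$$
These are finite sums of positive terms, and $L$ and $\partial_rL$ are continuous in $(\phi,r)$. We have $H_f=L_0-L_{-1}-L_1$. Inside the disc of convergence,
$$\operatorname{Re}\big(e^{-i\phi}f(re^{i\theta})\big)=\sum_{k\in\mathbb Z}(-1)^kL_k(\phi,r).\tag{1}$$

We record three facts.

**(F1)** *$L(\phi,r)>0$ exactly when $a\theta-\frac\pi2<\phi<b\theta+\frac\pi2$. Hence $\phi\in\Phi_f$ exactly when $L_{-1}$ and $L_1$ are both positive, and in that case $L_0>0$.*

This holds because $\theta<\pi$, so consecutive intervals $(j\theta-\frac\pi2,j\theta+\frac\pi2)$ overlap.

**(F2)** *If $L_k,L_{k+1}>0$, then $L_{k+1}/L_k$ has positive derivative in $r$ and increases from $0$ to $\infty$.*

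This holds because every exponent of $r$ in $L_{k+1}$ exceeds every exponent in $L_k$.

Wherever $L_0>0$, put
$$Q(\phi,r)=\frac{L_{-1}+L_1}{L_0}.$$

**(F3)** *For $\phi\in\Phi_f$, the function $Q(\phi,\cdot)$ has exactly one critical point, which is its strict global minimum. Thus $\partial_rQ<0$ to the left of this point and $\partial_rQ>0$ to the right.*

By (F2), $Q\to\infty$ as $r\to0$ and as $r\to\infty$. Let $r_0$ be a critical point, with value $v$. The polynomial $L_{-1}-vL_0+L_1$ in $r$ has two sign changes in its coefficients and a multiple zero at $r_0$. By Descartes' rule of signs it has no other positive zero. So $Q>v$ for all $r\neq r_0$, which proves (F3).

For $\phi\in\Phi_f$ define
$$m_f(\phi)=\min_{r>0}Q(\phi,r).$$
Condition (c) for $f$ says exactly that $m_f\le1$ on $\Phi_f$.

**Lemma 5.** *Let $f\succeq g$ and $\phi\in\Phi_f$. Then $\phi\in\Phi_g$ and $m_f(\phi)\le m_g(\phi)$. If equality holds, there are $C,\rho>0$ such that $c_j=C\rho^jg_j$ whenever $|j\theta-\phi|<3\pi/2$.*

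*Proof.* The inclusion of supports gives $\Phi_f\subset\Phi_g$.

Let $u$ be the piecewise linear interpolant of $\log(c_j/g_j)$ on the support $[a,b]$ of $f$. It is concave. The points $x_\pm=(\phi\pm\frac\pi2)/\theta$ lie in $(a,b)$. Let $\log C+x\log\rho$ be the affine function that agrees with $u$ at both points. By concavity,
$$c_j\ge C\rho^jg_j\quad(x_-\le j\le x_+),\qquad c_j\le C\rho^jg_j\quad(j\le x_-\text{ or }j\ge x_+).\tag{2}$$
The second inequality is trivial outside $[a,b]$. With superscripts indicating the series, we get
$$L_0^f(\phi,r/\rho)\ge CL_0^g(\phi,r),\qquad L^f_{\pm1}(\phi,r/\rho)\le CL^g_{\pm1}(\phi,r).$$
Taking $r$ to minimize $Q^g(\phi,\cdot)$ gives $m_f(\phi)\le m_g(\phi)$.

Equality forces equality in (2) for every index occurring in $L_{-1}$, $L_0$ or $L_1$. The only other possible indices with $|j\theta-\phi|<3\pi/2$ are $j=x_\pm$, where equality holds by construction. ∎

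**Lemma 6.** *Suppose that $m_f\le1$ on $\Phi_f$, that $f$ has radius of convergence greater than $1$, and that $f(e^{i\theta})=0$. Then there is $\phi\in\Phi_f$ such that $m_f(\phi)=1$ and $|j\theta-\phi|<3\pi/2$ for all $j$ in the support of $f$.*

*Proof.* Clearly $b>a$. If $(b-a)\theta\le\pi$, then $\operatorname{Im}(e^{-ia\theta}f(e^{i\theta}))=\sum c_j\sin((j-a)\theta)>0$, which is impossible. So $\Phi_f$ is nonempty.

*Step 1: there is $\phi\in\Phi_f$ for which $r=1$ minimizes $Q(\phi,\cdot)$.*

The function $E(\phi)=\partial_rQ(\phi,1)$ is continuous on the closure of $\Phi_f$. By (F3), it suffices to find a zero of $E$ in $\Phi_f$.

At the left endpoint, $L_{-1}=0<L_1$, so $E>0$ by (F2). If $b<\infty$, then likewise $E<0$ at the right endpoint, and we are done.

Let $b=\infty$, and suppose that $E>0$ throughout $\Phi_f$. For each $\phi\in\Phi_f$ the minimizer $r$ is then less than $1$. By (F2),
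$$\frac{L_{-1}(\phi,1)}{L_0(\phi,1)}<\frac{L_{-1}(\phi,r)}{L_0(\phi,r)}<m_f(\phi)\le1 .$$
Applying this at $\phi+\pi,\phi+2\pi,\dots$ shows that the positive sequence $L_k(\phi,1)$, $k\ge0$, is increasing. This contradicts $\sum_kL_k(\phi,1)\le\sum_j c_j<\infty$.

*Step 2: for this $\phi$, we have $m_f(\phi)=1$ and $|j\theta-\phi|\le3\pi/2$ on the support.*

Put $\ell_k=L_k(\phi,1)$. By Step 1,
$$\ell_0\ge\ell_{-1}+\ell_1,\qquad \ell_{\pm1}>0 .$$
We claim that
$$\ell_k>\min(\ell_{k-1},\ell_{k+1})\quad\text{whenever }\ell_{k-1},\ell_{k+1}>0.\tag{3}$$
Indeed, $\phi+k\pi\in\Phi_f$ by (F1), so $L_k\ge L_{k-1}+L_{k+1}$ at some $r>0$. If $r\ge1$, then (F2) gives $\ell_{k+1}<\ell_k$. If $r\le1$, it gives $\ell_{k-1}<\ell_k$.

Since $\ell_0>\ell_{\pm1}$, induction using (3) shows that the sequences $\ell_0,\ell_1,\ell_2,\dots$ and $\ell_0,\ell_{-1},\ell_{-2},\dots$ decrease strictly as long as they are positive. By (F1), they stay zero once they reach zero. Now (1) gives
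$$0=(\ell_0-\ell_{-1}-\ell_1)+(\ell_2-\ell_3+\cdots)+(\ell_{-2}-\ell_{-3}+\cdots).$$
All three brackets are nonnegative, so all three vanish. Therefore $m_f(\phi)=1$ and $\ell_2=\ell_{-2}=0$. By (F1), $b$ is finite and
$$\phi-\tfrac{3\pi}2\le a\theta<b\theta\le\phi+\tfrac{3\pi}2 .$$

*Step 3: the outer inequalities are strict.*

Suppose that $a\theta=\phi-3\pi/2$. Put $F(r)=e^{-i\phi}f(re^{i\theta})$. By Step 2, $\operatorname{Re}F(r)=H_f(\phi,r)\le0$ for all $r>0$.

For small $\varepsilon>0$, the sum $H_f(\phi+\varepsilon,r)$ contains every index of the support except $a$. Also $\cos(a\theta-\phi-\varepsilon)=\sin\varepsilon$. Hence
$$H_f(\phi+\varepsilon,r)=\cos\varepsilon\,\operatorname{Re}F(r)+\sin\varepsilon\,\big(\operatorname{Im}F(r)-c_ar^a\big).$$
Since $F(1)=0$, the last bracket is negative on some interval $J=[1-\delta,1+\delta]$, with $0<\delta<1$ independent of $\varepsilon$. So $Q(\phi+\varepsilon,\cdot)>1$ on $J$.

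By (F3) and continuity, for small $\varepsilon$ we have $\phi+\varepsilon\in\Phi_f$ and
$$\partial_rQ(\phi+\varepsilon,1-\delta)<0<\partial_rQ(\phi+\varepsilon,1+\delta).$$
Thus the minimizer of $Q(\phi+\varepsilon,\cdot)$ lies in $J$. This gives $m_f(\phi+\varepsilon)>1$, a contradiction.

The case $b\theta=\phi+3\pi/2$ reduces to this one on replacing $f$ by $z^{a+b}f(1/z)$, $\phi$ by $(a+b)\theta-\phi$, and $r$ by $1/r$. ∎

## 3. Proof of Theorem 1

**(a) implies (b).** Every block $p$ of $g$ satisfies $p\succeq g$.

**(b) implies (c).** Let $\phi\in\Phi_g$. Let $p=\sum_{j=s}^tg_jz^j$ consist of the terms of $g$ with $|j\theta-\phi|<3\pi/2$. Its span is less than $3\pi/\theta$, and $s\theta<\phi<t\theta$ by (F1). Moreover,
$$H_g(\phi,r)=\operatorname{Re}\big(e^{-i\phi}p(re^{i\theta})\big).$$
If $p(re^{i\theta})=0$ for some $r>0$, we are done.

Otherwise, by (b), $p$ has no zero on the simply connected set $\{re^{i\tau}:r>0,\ 0\le\tau\le\theta\}$. So it has a continuous argument there that vanishes on the positive axis. This argument at $re^{i\theta}$ tends to $s\theta$ as $r\to0$ and to $t\theta$ as $r\to\infty$. It therefore equals $\phi$ for some $r$, and then $H_g(\phi,r)>0$.

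**(c) implies the final assertion.** Let $f\succeq g$ have a zero on a boundary ray. After conjugating the zero and rescaling $z$, we may assume $f(e^{i\theta})=0$. Lemma 5 gives $m_f\le m_g\le1$ on $\Phi_f$. At the point $\phi$ supplied by Lemma 6,
$$1=m_f(\phi)\le m_g(\phi)\le1 .$$
The support of $f$ lies in $\{j:|j\theta-\phi|<3\pi/2\}$, so its span is less than $3\pi/\theta$. The equality case of Lemma 5 gives $c_j=C\rho^jg_j$ on that support.

**(c) implies (a).** First let $f\succeq g$ be a polynomial. If its span is at most 1, any nonzero zero is negative. Otherwise put
$$f_t(z)=\sum c_jt^{j^2}z^j\qquad(0<t\le1).$$
For $t<1$ we have $q_j(f_t)=t^{-2}q_j(f)>q_j(g)$. So $f_t\succeq g$, but $f_t$ is not a rescaled block of $g$. By the assertion just proved, $f_t$ has no zero on the boundary rays.

For small $t$ all $q_j(f_t)\ge4$, so the nonzero zeros of $f_t$ are negative by Hutchinson's theorem. These zeros move continuously in $\mathbb C\setminus\{0\}$ as $t$ varies. Hence none lies in $S_\theta$ for $t<1$. Since $S_\theta$ is open, the same holds for $t=1$.

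If $f$ is an infinite series, apply this to its partial sums and use Hurwitz's theorem. ∎

## 4. Proof of Theorem 2

**The roots $\beta_n$.** Let $\pi<n\theta<3\pi$. The function $\beta^{\pi^2/(8\theta^2)}T_n(\beta,\theta)$ is a sum of terms
$$\beta^{\frac12\left((\pi/2\theta)^2-x^2\right)}\cos(x\theta),\qquad x=j-\tfrac n2 .$$
Since $|x\theta|<3\pi/2$, each exponent has the same sign as its coefficient. Both signs occur. So this function increases strictly from $-\infty$ to $\infty$ on $\beta>0$. Thus $\beta_n(\theta)$ is well defined, and
$$T_n(\beta,\theta)\ \text{ has the sign of }\ \beta-\beta_n(\theta).\tag{4}$$

Put $\beta^*=\max\{\beta_n(\theta):2\le n\le\min(N,M)\}$. We show that $B_N(\theta)=\beta^*$, and then identify the maximum.

**Upper bound.** Let $\beta>0$ with $\beta\ge\beta^*$, and let $g=\sum_{j=0}^N\beta^{-j^2/2}z^j$. Then every $q_j(g)$ equals $\beta$. We verify (c).

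Let $\phi\in\Phi_g$, and let $s,\dots,t$ be the indices in $[0,N]$ with $|j\theta-\phi|<3\pi/2$. By (F1), both $\phi-s\theta$ and $t\theta-\phi$ lie in $(\frac\pi2,\frac{3\pi}2)$. So $n=t-s$ and $\mu=(s+t)/2$ satisfy
$$\pi<n\theta<3\pi,\qquad n\le\min(N,M),\qquad|\mu\theta-\phi|<\tfrac\pi2 .$$
Take $r=\beta^\mu$. The weights $g_jr^j=\beta^{\mu^2/2}\beta^{-(j-\mu)^2/2}$ are symmetric about $\mu$. Therefore, by (4),
$$H_g(\phi,\beta^\mu)=\beta^{\mu^2/2}\cos(\mu\theta-\phi)\,T_n(\beta,\theta)\ge0 .$$

Now let $f$ have support $[0,N]$ and all $q_j(f)\ge\beta$. By Theorem 1, $f$ has no zero in $S_\theta$, and a zero on a boundary ray forces $N\le M$ and all $q_j(f)=\beta$.

This proves $B_N(\theta)\le\beta^*$. Taking $\beta=\beta^*$ gives the last two assertions of Theorem 2 with $\beta^*$ in place of $B_N(\theta)$. If $\beta^*=0$, then $N$ is finite, and we take instead any positive $\beta<\min_j q_j(f)$.

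**Lower bound.** Let $n\le\min(N,M)$ and $0<\beta<\beta_n(\theta)$. The polynomial
$$p(z)=\sum_{j=0}^n\beta^{-(j-n/2)^2/2}z^j$$
satisfies $p(e^{i\tau})=e^{in\tau/2}T_n(\beta,\tau)$. Since $T_n(\beta,0)>0>T_n(\beta,\theta)$, it has a zero in $S_\theta$. For $0<\varepsilon<1$ put
$$f_\varepsilon(z)=\sum_{j=0}^N\beta^{-(j-n/2)^2/2}\,\varepsilon^{\max(j-n,0)^2}z^j .$$
Then all $q_j(f_\varepsilon)\ge\beta$. For small $\varepsilon$ the series is entire, and it tends to $p$ locally uniformly as $\varepsilon\to0$. By Hurwitz's theorem, $f_\varepsilon$ has a zero in $S_\theta$ for small $\varepsilon$. Hence $B_N(\theta)=\beta^*$.

**Identifying the maximum.** It remains to prove
$$\beta_{n-1}(\theta)<\beta_n(\theta)\qquad\text{if }n\theta>\pi\text{ and }n\le M-1.\tag{5}$$
This is trivial if $(n-1)\theta\le\pi$. Otherwise put $\beta=\beta_{n-1}(\theta)$, $\sigma=\frac12\log\beta$ and $x_j=j-\frac{n-1}2$. Symmetry about $n/2$ gives
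$$\beta^{1/8}\cos(\theta/2)\,T_n(\beta,\theta)=\sum_{j=0}^n\beta^{-x_j^2/2}e^{\sigma x_j}\cos(x_j\theta).$$
The term $j=n$ is negative, because $x_n\theta=(n+1)\theta/2\in(\frac\pi2,\frac{3\pi}2)$.

In the sum over $0\le j\le n-1$, symmetry allows us to replace $e^{\sigma x_j}$ by $\cosh(\sigma x_j)$. For $|x\theta|<3\pi/2$, considering the two signs of $\cos(x\theta)$ shows that
$$\cosh(\sigma x)\cos(x\theta)\le\cosh\!\Big(\frac{\sigma\pi}{2\theta}\Big)\cos(x\theta).$$
So that sum is at most $\cosh(\frac{\sigma\pi}{2\theta})\,T_{n-1}(\beta,\theta)=0$. Thus $T_n(\beta,\theta)<0$, and (4) gives (5). ∎

**Optimality of $3\pi$ in Theorem 1.** We have $(M-1)\theta\ge3\pi-2\theta>\pi$. By (5) we may choose $\beta$ strictly between $\beta_{M-2}(\theta)$ and $\beta_{M-1}(\theta)$. The blocks of $\sum\beta^{-j^2/2}z^j$ of span at most $M-2$ then have no zero in $S_\theta$, whereas those of span $M-1\ge3\pi/\theta-2$ do. Letting $\theta\to0$ shows that no smaller constant can replace $3\pi$.

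## 5. Proof of Theorem 3

The function
$$e^{k\pi^2/8}I(k)=\int_{-3\pi/2}^{3\pi/2}e^{k(\pi^2/4-x^2)/2}\cos x\,dx$$
has positive derivative, equals $-2$ at $k=0$, and tends to $\infty$ as $k\to\infty$. So $\kappa>0$ exists and is unique, and $I'(\kappa)>0$.

Let $n\in\{M-1,M\}$ and put
$$\delta=n+1-\frac{3\pi}\theta\in[-1,1),\qquad X=\frac{(n+1)\theta}2=\frac{3\pi}2+\frac{\delta\theta}2,\qquad h(x)=e^{-kx^2/2}\cos x .$$
Then $\theta\,T_n(e^{k\theta^2},\theta)$ is the midpoint sum of $h$ on $[-X,X]$ with mesh $\theta$. The Euler–Maclaurin formula gives, uniformly for $k$ in compact sets,
$$\theta\,T_n(e^{k\theta^2},\theta)=\int_{-X}^Xh(x)\,dx-\frac{\theta^2}{12}h'(X)+O(\theta^4).$$
Since $h(3\pi/2)=0$ and $h'(3\pi/2)=e^{-9\pi^2k/8}$, Taylor expansion yields
$$\theta\,T_n(e^{k\theta^2},\theta)=I(k)-\frac{e^{-9\pi^2k/8}}{12}(1-3\delta^2)\theta^2+O(\theta^3).$$

Substitute $k=\kappa+\lambda(1-3\delta^2)\theta^2\pm A\theta^3$. For a sufficiently large constant $A$ and all small $\theta$, the right side has sign $\pm$. By (4),
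$$\log\beta_n(\theta)=\kappa\theta^2+\lambda(1-3\delta^2)\theta^4+O(\theta^5).$$
Finally, $M<3\pi/\theta\le M+1$, so the smaller of the two values of $|\delta|$ is $\|3\pi/\theta\|$. Since $\lambda>0$, taking the maximum over the two values of $n$ proves the theorem. ∎

## 6. Proof of Theorem 4

We have $0<\theta_d<\pi$: the finitely many blocks have no positive zeros, and $1+dz+\binom d2z^2$ has nonreal zeros for $d\ge3$. The first two assertions now follow from Theorem 1 with $g=(1+z)^d$ and $\theta=\theta_d$.

For the asymptotic formula, note that
$$q_j(g)=1+\frac{d+1}{j(d-j)}\ge\Big(1+\frac2d\Big)^2 .$$
Define $\tau_\pm>0$ by $\tau_\pm^2=4/(\kappa d)\pm A/d^2$, where $A$ is a large constant. Below, $d$ is large in terms of $A$, and the implied constants do not depend on $A$. By Theorem 3,
$$\log B(\tau_\pm)=\frac4d\pm\frac{\kappa A}{d^2}+O(d^{-2}).$$

*Lower bound.* For every $j$ we have $\log q_j(g)\ge4/d-4/d^2$. If $A$ is large, then all $q_j(g)\ge B(\tau_-)$. Also $B_n\le B$ for every $n$, by §4. Applying Theorem 2 to each block, divided by its lowest power of $z$, gives $\theta_d\ge\tau_-$.

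*Upper bound.* Let $M=\lceil3\pi/\tau_+\rceil-1=O(\sqrt d)$ and $s=\lfloor d/2\rfloor$. For $s<j<s+M$ we have $j(d-j)=d^2/4+O(d)$, and hence $\log q_j(g)=4/d+O(d^{-2})$. If $A$ is large, the maximum $\beta$ of these quotients satisfies
$$\beta<B(\tau_+)=B_M(\tau_+).$$
So some polynomial $f$ with support $[0,M]$ and all $q_j(f)\ge\beta$ has a zero in $S_{\tau_+}$. Since $z^sf\succeq g$, the first assertion of the theorem gives $\theta_d<\tau_+$.

Both $\tau_+$ and $\tau_-$ equal $2/\sqrt{\kappa d}+O_A(d^{-3/2})$, and $A$ is fixed. This completes the proof. ∎
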